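\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Range, strength and accuracy of parent Hamiltonians for time-dependent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a time-dependent matrix product state can be generated by interactions of range $R$. For every smooth path of injective, translation-invariant matrix product states on a ring of $N$ sites, we find the cost of the optimal parent Hamiltonian up to constants at finite $N$, and exactly for $N\to\infty$. The cost is set by the motion of the spectrum of the transfer matrix. We then optimize the fidelity itself. If the correlation length varies along the path and has maximum $\xi$, the smallest worst-time distance from the target, over all Hamiltonians of range $R$ and strength $J$, is $\min\{1,\sqrt N e^{-R/\xi}/J\}$ up to powers of $R$. The lower bound allows any dependence of the couplings on position and time. The same law holds for the paramagnetic ground states of the Ising chain. It limits every local shortcut to adiabaticity that follows these states at all times.
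\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators can modulate the couplings of a many-body system with great precision, but the range and the strength of these couplings are limited. It is therefore important to know which evolutions can be realized with given resources.

This is an inverse problem, since the state is given and the Hamiltonian is sought. For stationary states it is solved by the kernel of the quantum covariance matrix (QCM)~\cite{Chertkov,Qi}. Rattacaso, Passarelli, Mezzacapo, Lucignano and Fazio~\cite{Rattacaso} treated time-dependent states. Their optimal parent Hamiltonian minimizes a cost, the residual of the Schr\"odinger equation, over the allowed interactions. They showed that the minimizer solves a linear system built on the QCM, and that the integrated cost bounds the distance between the driven state and the target. Two questions remain. First, the linear system grows exponentially with the range and does not reveal how the cost depends on it. Second, the fidelity bound works in one direction only. As Ref.~\cite{Rattacaso} points out, a Hamiltonian of larger cost might follow the target better.

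For matrix product states (MPS), the cost is known as leakage~\cite{Steering}. Ljubotina, Petrova, Schuch and Serbyn~\cite{Ljubotina} constructed Hermitian generators whose leakage decreases at least exponentially with the range. They observed numerically that tuning free parameters makes the decay faster, and they left open an analytic proof that the generators can be made to converge in operator norm. Garre Rubio \emph{et al.}~\cite{Garre} reduced the exact Schr\"odinger equation for an MPS to a local telescoping identity. Wang, Gotta and Moudgalya~\cite{Wang} used this identity to classify the stationary parent Hamiltonians through the commutant of the transfer matrix. For general gapped ground states, quasi-adiabatic methods~\cite{HastingsWen,BDF} show that a range of order $\log N$ is sufficient; see Ref.~\cite{Orfi} for recent estimates, and Ref.~\cite{BMY} for local observables under slow driving. Lower bounds are known for purely adiabatic driving~\cite{Lychkovskiy} and for the depth of circuits that prepare an MPS~\cite{Malz}. To our knowledge, neither the optimal cost nor the optimal fidelity at a given range has been determined for general MPS paths.

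In this work we answer both questions for injective, translation-invariant MPS. We compute the optimal cost at every range above the injectivity length. We also show that, if the correlation length varies and has maximum $\xi$, the smallest error with which a Hamiltonian of range $R$ and strength $J$ can follow the target on $N$ sites is
\begin{equation}\label{law}
\min\Big\{1,\frac{\sqrt N\,e^{-R/\xi}}{J}\Big\}
\end{equation}
up to powers of $R$. The main new tool is a \emph{witness}: an extensive observable whose expectation value changes along the target path, but which no interaction of range $R$ can change to first order.

Section~\ref{setting} fixes the setting, and Section~\ref{optimal} gives the optimal cost. Section~\ref{examples} treats two examples, one of which is the Ising chain and is not an MPS of fixed bond dimension. Section~\ref{driving} states Eq.~\eqref{law} precisely and applies it to shortcuts to adiabaticity. Section~\ref{conclusions} lists open problems. The longer proofs are in the Appendices.

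\section{Finite-range inverse problem}
\label{setting}

Let $\psi(t)$, $t\in[0,T]$, be a normalized target state on a ring of $N$ sites of dimension $d$. We write $\rho=\ket\psi\bra\psi$, $\av X=\Tr(\rho X)$ and $\delta(X)=\|(X-\av X)\psi\|$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Frobenius norm.

A Hamiltonian has \emph{range} $R$ and \emph{strength} $J$ if $H(t)=\sum_xh_x(t)$, where $h_x$ is Hermitian, acts on the sites $x,\dots,x+R-1$, and obeys $\|h_x(t)\|\le J$. The terms may differ from site to site and need only be piecewise continuous in time. The cost of Ref.~\cite{Rattacaso} is
\begin{equation}
f(H,t)=\|\dot\rho+i[H,\rho]\|_2=\sqrt2\,\|(1-\rho)(\dot\psi+iH\psi)\| .
\end{equation}
We call $f_R(t)$ its minimum over all Hamiltonians of range $R$, with no limit on the strength. The accessibility angle $\alpha_R$ is given by $\sin\alpha_R=f_R/\|\dot\rho\|_2$. If $\phi(t)$ is the state evolved with $H$ from $\psi(0)$, the fidelity bound of Ref.~\cite{Rattacaso} reads
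\begin{equation}\label{source}
\dist(\psi(t),\phi(t)):=\sqrt{1-|\av{\psi(t)|\phi(t)}|^2}\le\frac1{\sqrt2}\int_0^tf(H,t')\,dt' .
\end{equation}

Our targets are $\psi=\Psi/\|\Psi\|$ with
\[
\Psi=\sum_{s_1,\dots,s_N}\Tr(A^{s_1}\cdots A^{s_N})\ket{s_1\dots s_N},
\]
where the $D\times D$ matrices $A^s(t)$ are smooth in $t$. We assume injectivity: for some $\ell$ and all $t$, the products of $\ell$ of them span all $D\times D$ matrices. Throughout, $c$, $c'$ and $N_0$ are positive constants that depend only on the path and may change from line to line. Likewise $\poly(R)$ stands for $cR^{c'}$.

We recall some standard facts~\cite{FNW,PGVWC}. The gauge $\sum_sA^{s\dagger}A^s=1$ can be chosen smoothly. The transfer matrix $E(X)=\sum_sA^sXA^{s\dagger}$ then preserves the trace and has a unique fixed point $\Lambda>0$ of unit trace. We regard $E$ as a real $D^2\times D^2$ matrix in an orthonormal basis $\{\tau_a\}$ of Hermitian matrices, with the scalar product $(X|Y)=\Tr XY$. One has
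\[
E=P+F,\qquad P=|\Lambda)(1|,\qquad PF=FP=0,\qquad P\dot E=0 .
\]
The spectral radius of $F$ is $e^{-1/\xi(t)}<1$, which defines the correlation length $\xi(t)$. We put $\xi=\max_t\xi(t)$. There is $q<1$ with $\|F^n\|\le cq^n$ for all $t$, so $\|\Psi\|^2=\Tr E^N\to1$. If $\xi>0$, the triangular form of $F$ gives the more precise bound
\begin{equation}\label{Fn}
\|F^n\|\le c\,n^{D^2}e^{-n/\xi}\qquad(n\ge1).
\end{equation}

An $n$-site \emph{block} $B$ is a family of $D\times D$ matrices $B^s$ labelled by the configurations $s$ of $n$ sites. Blocks are multiplied by concatenation, and $A_n$ is the product of $n$ copies of $A$. We write $O\circ B$ for the action of an $n$-site operator on the label $s$. Let $\ket B$ be the vector obtained by replacing $A_n$ with $B$ in $\Psi$ and summing over the $N$ positions. Then
\[
\ket{AB}=\ket{BA}=\ket B,\qquad \dot\Psi=\ket{\dot A},\qquad \sum_xO_x\Psi=\ket{O\circ A_n}.
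\]
With a block and with an operator we associate the maps
\[
\Gamma(B)(X)=\sum_s\big(B^sXA_n^{s\dagger}+A_n^sXB^{s\dagger}\big),\qquad
E_O(X)=\sum_s(O\circ A_n)^sXA_n^{s\dagger}.
\]
For Hermitian $O$ they obey
\begin{equation}\label{rules}
\begin{gathered}
\Gamma(AB)=E\,\Gamma(B),\qquad \Gamma(BA)=\Gamma(B)E,\qquad \Gamma(\dot A)=\dot E,\\
\Gamma(O\circ A_n)=2E_O,\qquad \Gamma(iO\circ A_n)=0 .
\end{gathered}
\end{equation}

The matrix $\Gamma(B)$ measures the part of $B$ that a Hermitian term cannot generate. To see this, let $n\ge\ell$ and view $A_n$ and $B$ as $d^n\times D^2$ matrices $\mathbb A$ and $\mathbb B$. The Gram matrix $\mathbb A^\dagger\mathbb A$ is positive definite. Its entries are those of $E^n$, and as $n\to\infty$ it converges to a matrix with the eigenvalues of $\Lambda$. The left inverse $\mathbb A^+=(\mathbb A^\dagger\mathbb A)^{-1}\mathbb A^\dagger$ is therefore bounded uniformly in $n$ and $t$. With the projector $\Pi=\mathbb A\mathbb A^+$, define Hermitian operators $h$ and $k$ by $k-ih=\mathbb B\mathbb A^+-[(1-\Pi)\mathbb B\mathbb A^+]^\dagger$. Then
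\begin{equation}\label{split}
B=(k-ih)\circ A_n,\qquad k=\tfrac12\mathbb A^{+\dagger}(\mathbb A^\dagger\mathbb B+\mathbb B^\dagger\mathbb A)\mathbb A^+ .
\end{equation}
The entries of $\mathbb A^\dagger\mathbb B+\mathbb B^\dagger\mathbb A$ are those of $\Gamma(B)$ in the basis of matrix units. Hence $\|k\|\le c\|\Gamma(B)\|$, while $\|h\|\le c\|\mathbb B\|$. Similarly, by taking $O=\mathbb A^{+\dagger}M\mathbb A^+$ with Hermitian $M$, one can make $E_O$ equal to any real $D^2\times D^2$ matrix. The use of the left inverse follows Ref.~\cite{Ljubotina}, and a Hermitian completion of this kind appears in Ref.~\cite{Wang}.

\section{Optimal parent Hamiltonian of given range}
\label{optimal}

Our first result determines the optimal cost on a finite ring. Define
\begin{equation}\label{Delta}
\Delta_R=\min_Y\big\|E^{R-1}\dot E-[E,Y]\big\|_2=\max_{[C,E]=0,\ \|C\|_2\le1}\Tr\big(CE^{R-1}\dot E\big),
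\end{equation}
where $Y$ and $C$ are real matrices. The two expressions agree because $\Tr(C[E,Y])$ vanishes for all $Y$ exactly when $C$ commutes with $E$.

\emph{For all $t$, all $R>\ell$ and all $N\ge\max\{4R,N_0\}$,}
\begin{equation}\label{cost}
c\sqrt N\,\Delta_R\le f_R\le c'\sqrt N\,\Delta_R .
\end{equation}

The proof is in Appendix~\ref{app-cost}. The upper bound comes from Eq.~\eqref{split}. For the lower bound, choose Hermitian operators on $\ell$ sites with $E_{O_a}=|\Lambda)(\tau_a|$ and $E_{O'_b}=|\tau_b)(1|$. Let $\mathsf G_x(r)$ be the matrix whose $(a,b)$ entry is the product of $O_a$, starting at site $x$, and $O'_b$, placed to its right after $r$ empty sites. Then $\bra\Psi\mathsf G_x(r)\ket\Psi=E^r$. For $C$ commuting with $E$, the witness is
\begin{equation}\label{witness}
W_C=\sum_x\Tr\big[C\big(\mathsf G_x(R)-E\,\mathsf G_x(R-1)\big)\big],
\end{equation}
where the trace runs over $a,b$. It tests whether the correlations decay according to $E$. An interaction of range $R$ cannot touch both ends of these correlators. To first order it can change their amplitudes but not their decay rates, whereas the target evolution changes the rates.

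By Eq.~\eqref{cost}, an exact parent Hamiltonian of range $R$ exists at time $t$ if and only if $E^{R-1}\dot E=[E,Y]$ for some $Y$. If this holds at all times, then $\Tr E^n$ is constant for every $n\ge R$, and so is the spectrum of $E$. Hence no interaction of fixed range, however strong, exactly generates a path whose correlation length changes. When the eigenvalues $z_j$ of $E$ are simple, the commutant is spanned by the spectral projectors, and
\begin{equation}\label{simple}
f_R\asymp\sqrt N\,\max_j|\dot z_j|\,|z_j|^{R-1}
\end{equation}
with constants independent of $N$ and $R$. The optimal rate is set by the largest eigenvalue that moves.

In the thermodynamic limit the minimization can be done exactly. Give blocks the scalar product $\av{B,B'}=\sum_s\Tr(B^{s\dagger}B'^s\Lambda)$, and let $E^*$ be the adjoint of $E$. Define the one-site blocks
\[
u_a=\tau_aA-A\,E^*(\tau_a),\qquad v_b=A\tau_b\Lambda^{-1}-E(\tau_b)\Lambda^{-1}A,
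\]
and from them
\begin{equation}\label{gn}
g_1(C)=\sum_{a,b}(CE^{R-1})_{ba}\,u_a\tau_b\Lambda^{-1},\qquad
g_n(C)=\sum_{a,b}(CE^{R-n})_{ba}\,u_aA_{n-2}v_b\quad(2\le n\le R).
\end{equation}
\emph{For every $R>\ell$,}
\begin{equation}\label{exact}
\lim_{N\to\infty}\frac{f_R^2}N=\max_{[C,E]=0}\ \frac{\big[\Tr(CE^{R-1}\dot E)\big]^2}{2\sum_{n=1}^R\av{g_n(C),g_n(C)}},
\end{equation}
\emph{where $0/0$ is read as zero.} Appendix~\ref{app-exact} proves this formula and constructs a Hamiltonian that attains it. The QCM system has of order $d^{2R}$ unknowns. Equation~\eqref{exact} has only $D^2$ unknowns when the spectrum is simple, and never more than $D^4$.

Equation~\eqref{split} also gives the convergent sequence of generators sought in Ref.~\cite{Ljubotina}. Apply it to $A_{\ell-1}\dot A$ to obtain $h^{(\ell)}$ and $k^{(\ell)}$. Then apply it recursively to $A\,(k^{(n)}\circ A_n)$ to obtain $h^{(n+1)}$ and $k^{(n+1)}$. By Eq.~\eqref{rules}, $\Gamma(k^{(n)}\circ A_n)=E^{n-1}\dot E$, so both $\|k^{(n)}\|$ and $\|h^{(n+1)}\|$ are at most $c\|F^{n-1}\|$. At $n=N$, the last remainder is generated by the Hermitian terms $i[k_x^{(N)},\rho]$. For $\xi>0$ we obtain an exact parent Hamiltonian whose $n$-site terms have norm at most $cn^{D^2}e^{-n/\xi}$, uniformly in $N$. Conversely, suppose that the terms of an exact parent Hamiltonian are bounded by $c\zeta^n$ with $\zeta<1$. Truncating it gives $f_R\le c\sqrt NR\,\zeta^R$ by Eq.~\eqref{fluct}. So the rate $1/\xi$ is optimal whenever Eq.~\eqref{simple} applies with a moving eigenvalue of modulus $e^{-1/\xi}$.

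\section{Examples}
\label{examples}

The calculations for this section are in Appendix~\ref{app-examples}.

\subsection{Coherent Gibbs state of the classical Ising chain}

Consider
\[
\Psi\propto\exp\Big(\frac{\beta(t)}2\sum_x\sigma^z_x\sigma^z_{x+1}\Big)\ket+^{\otimes N},\qquad \beta(t)>0 .
\]
This is an MPS with $D=\ell=2$. The eigenvalues of $E$ are $1,z,0,0$, with $z=\tanh\beta=e^{-1/\xi(t)}$. For $R\ge3$, Eq.~\eqref{exact} gives
\begin{equation}\label{RK}
\lim_{N\to\infty}\frac{f_R^2}N=\frac{\dot z^2z^{2R-2}}{2(1-z^2)},\qquad \lim_{N\to\infty}\sin\alpha_R=e^{-(R-1)/\xi(t)} .
\end{equation}
Each additional site in the range multiplies the optimal cost by exactly $\tanh\beta$.

\subsection{Ground state of the Ising chain in a transverse field}

Let $N$ be even, and let $\psi(t)$ be the ground state of
\[
H_{\rm I}=-\sum_j\sigma^x_j\sigma^x_{j+1}-\lambda(t)\sum_j\sigma^z_j
\]
for a smooth field $\lambda(t)>1$. The correlation length is $\xi(t)=1/\ln\lambda(t)$. Reference~\cite{Rattacaso} found the optimal parent Hamiltonian of this path for $R=2$.

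In the even parity sector, $H_{\rm I}$ is a sum of independent pseudospins $\tilde\sigma_k$, with $k=\pi/N,3\pi/N,\dots,\pi-\pi/N$~\cite{Pfeuty,Rattacaso}. In the ground state, pseudospin $k$ points along $-(\sin\theta_k,0,\cos\theta_k)$, where
\begin{equation}\label{theta}
\theta_k=-\arctan\frac{\sin k}{\lambda-\cos k}=-\sum_{m\ge1}\frac{\lambda^{-m}}m\sin mk .
\end{equation}
An exact parent Hamiltonian is~\cite{delCampo,Damski}
\begin{equation}\label{Hp}
H_{\rm p}=\frac12\sum_k\dot\theta_k\tilde\sigma^y_k=\frac{\dot\lambda}2\sum_{m\ge1}\lambda^{-m-1}Y_m,\qquad Y_m=\sum_k\sin(mk)\,\tilde\sigma^y_k ,
\end{equation}
and $Y_m$ has range $m+1$. We show that the truncation of Ref.~\cite{delCampo} is optimal among \emph{all} spin interactions of range $R$, including those that are not quadratic in the fermions. This gives
\begin{equation}\label{Ising}
\lim_{N\to\infty}\frac{f_R^2}N=\frac{\dot\lambda^2\lambda^{-2R}}{8(\lambda^2-1)},\qquad \lim_{N\to\infty}\sin\alpha_R=e^{-(R-1)/\xi(t)} .
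\end{equation}
The role of the witness is played by
\begin{equation}\label{WI}
W_{\rm I}=\sum_k\sin(Rk)\,\big(\cos\theta_k\,\tilde\sigma^x_k-\sin\theta_k\,\tilde\sigma^z_k\big).
\end{equation}

\section{Optimal driving and limits on shortcuts to adiabaticity}
\label{driving}

A nonzero cost does not by itself imply a low fidelity. The driven state may leave the target slightly, and a strong Hamiltonian may use this deviation to move in directions that are forbidden on the target. We therefore optimize the tracking error directly,
\[
\varepsilon(N,R,J)=\inf_H\ \max_{0\le t\le T}\dist(\psi(t),\phi(t)),
\]
where $H$ runs over all Hamiltonians of range $R$ and strength $J$. The following is our main result.

\emph{Let $\psi(t)$ be an MPS path as in Section~\ref{setting}, or a path of Ising ground states with $\lambda(t)>1$. Assume that $\xi(t)$ is not constant, and let $\xi=\max_t\xi(t)$. There are constants $R_0$ and $J_0$ such that, for all $R\ge R_0$, $J\ge J_0$ and $N\ge4R$,}
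\begin{equation}\label{main}
\min\Big\{\frac14,\ \frac1{\poly(R)}\frac{\sqrt N\,e^{-R/\xi}}J\Big\}\ \le\ \varepsilon(N,R,J)\ \le\ \poly(R)\,\frac{\sqrt N\,e^{-R/\xi}}J .
\end{equation}

The lower bound, proved in Appendix~\ref{app-lower}, is a converse to Eq.~\eqref{source}. Its mechanism is simple if powers of $R$ are ignored. The target moves the witness by $Ne^{-R/\xi}$. An allowed Hamiltonian cannot move it on the target, and at distance $\varepsilon$ from the target it can move it only at a rate $\varepsilon J\sqrt N$.

The upper bound, proved in Appendix~\ref{app-upper}, is attained by
\begin{equation}\label{protocol}
H=H_1+\frac J2H_0 .
\end{equation}
Here $H_1$ has bounded strength and exponentially small cost, and $H_0(t)$ is a gapped Hamiltonian with ground state $\psi(t)$. The second term lies in the kernel of the QCM and was set to zero in Ref.~\cite{Rattacaso}. It leaves the cost unchanged, but it improves the guarantee~\eqref{source} by a factor $J$. Equation~\eqref{main} shows that, up to powers of $R$, nothing more can be gained from fast oscillations, inhomogeneous couplings or any other strategy.

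Two consequences follow, for any fixed tolerance below $1/4$. At fixed strength $J\ge J_0$, the smallest range that suffices is
\begin{equation}
R=\frac\xi2\ln N+O(\ln\ln N).
\end{equation}
For these paths, the logarithmic range of quasi-adiabatic constructions~\cite{HastingsWen,Orfi} is thus necessary, and its optimal coefficient is half the largest correlation length. At fixed range $R\ge R_0$, the two bounds agree up to constants, and a strength of order $\sqrt N$ is necessary and sufficient.

Driving with strength $J$ for a time $T$ is equivalent to driving with unit strength for a time $JT$. In these terms, Ref.~\cite{Lychkovskiy} showed that purely adiabatic driving needs a duration of order $\sqrt N$ to keep a high fidelity. Equation~\eqref{main} extends this limit to every protocol of fixed range, including local counterdiabatic driving~\cite{Sels}. Up to powers of $R$, interactions of range $R$ shorten the duration by the factor $e^{R/\xi}$, and by no more.

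\section{Conclusions and outlook}
\label{conclusions}

We have solved the optimization problem of Ref.~\cite{Rattacaso} for injective, translation-invariant MPS, when all interactions up to a given range are allowed. The obstruction to a finite-range parent Hamiltonian is the motion of the spectrum of the transfer matrix. The observable that detects this motion also limits the fidelity of every driving protocol, and Eq.~\eqref{protocol} reaches the limit up to powers of the range.

Several questions are not settled here. We have not matched the powers of $R$ in Eq.~\eqref{main}. For paths of constant correlation length, Eqs.~\eqref{cost} and~\eqref{exact} give the cost, but we have not determined the tracking error. Our lower bound requires the target to be followed at all times, and preparing only the final state can be much faster~\cite{Malz}. Finally, the proofs use a translation-invariant target on a ring. The argument of Appendix~\ref{app-lower} needs only clustering and a witness, so it would be useful to find witnesses for general gapped ground states and in higher dimensions.

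\appendix

\section{Locality estimates}
\label{app-local}

\subsection{Fluctuations}

Let $o_x$ act on the sites $x,\dots,x+n-1$, with $\|o_x\|\le1$. For $N\ge N_0$,
\begin{equation}\label{fluct}
\delta\Big(\sum_xo_x\Big)\le c\sqrt{Nn}.
\end{equation}
If $o$ and $o'$ act on $\ell$ sites and have norm at most one, then for an MPS, uniformly in $r$,
\begin{equation}\label{fluct2}
\delta\Big(\sum_xo_xo'_{x+r}\Big)\le c\sqrt N .
\end{equation}

To prove both bounds for an MPS, write $\delta^2$ as a sum of covariances $\av{a^\dagger b}-\av{a^\dagger}\av b$ of two summands. Suppose that their supports are separated by $m\ge1$ sites. Cut the ring at every empty stretch of at least $m$ sites. This leaves at most four clusters, and each meets only one of the two supports. In each of the three expectation values, replace the powers of $E$ between clusters by $P$. The error is $O(q^m)$, since $\|E_O\|\le c\|O\|$ for any length of $O$ and $\|\Psi\|^2=1+O(q^N)$. Each expectation value becomes a product of factors $(1|E_O|\Lambda)$, one for each cluster. The covariance is therefore $O(q^m)$. For fixed $a$, a bounded number of summands $b$ have a given separation $m\ge1$. The number that touch or overlap $a$ is $O(n)$ in Eq.~\eqref{fluct} and $O(1)$ in Eq.~\eqref{fluct2}. Summing proves both bounds.

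The Ising chain with $\lambda>1$ has a unique gapped ground state~\cite{Pfeuty}. Exponential clustering~\cite{HastingsKoma} bounds the covariance by $c\min\{1,n^2e^{-c'm}\}$, which again gives Eq.~\eqref{fluct}.

\subsection{Local norms}

Write an operator as $X=\sum_x\sum_{n\ge0}o_{x,n}$, with $o_{x,n}$ supported within distance $n$ of $x$. Define
\[
\|X\|_{(p)}=\inf\sum_n(1+n)^p\max_x\|o_{x,n}\|,
\]
where the infimum is over such decompositions. Only finitely many values of $p$ are used below, so we let the constants depend on $p$. We have
\begin{gather}
\|X\|\le N\|X\|_{(0)},\qquad \delta(X)\le c\sqrt N\|X\|_{(1)},\label{n1}\\
\|[X,X']\|_{(p)}\le c\|X\|_{(p+1)}\|X'\|_{(p+1)},\label{n2}\\
\|U^\dagger XU\|_{(p)}\le cR^p(1+JR|s|)^p\|X\|_{(p+1)}.\label{n3}
\end{gather}
In the last line, $U$ is the evolution for a time $s$ under any Hamiltonian of range $R$ and strength $J$.

Equation~\eqref{n1} follows from Eq.~\eqref{fluct} and the triangle inequality. For Eq.~\eqref{n2}, note that $o_{x,n}$ overlaps at most $2(n+m)+1$ terms $o'_{y,m}$, and that the commutators lie within distance $n+2m$ of $x$.

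For Eq.~\eqref{n3}, group the sites into cells of length between $R$ and $2R$. The Hamiltonian then couples neighboring cells with norm at most $2JR$. By the Lieb-Robinson bound~\cite{LR,BHV}, $U^\dagger o_{x,n}U$ differs by at most $c(1+n)\|o_{x,n}\|e^{c'JR|s|-m}$ from an operator supported within distance $n+2R(m+1)$ of $x$. Writing it as the telescoping sum of these approximations, starting from $m=\lceil c'JR|s|\rceil$, gives Eq.~\eqref{n3}.

\section{The witness and the optimal cost}
\label{app-cost}

\subsection{Response of the witness}

Since $\bra\Psi\mathsf G_x(r)\ket\Psi=E^r$, we have $\av{W_C}=0$. We claim that, for every $R$-site block $B$ and every $C$ commuting with $E$,
\begin{equation}\label{response}
2\re\bra\Psi W_C\ket B=N\big[\Tr(C\,\Gamma(B))-\Tr(CE^R)\Tr(P\,\Gamma(B))\big].
\end{equation}
Consider the matrix $2\re\bra\Psi\mathsf G_x(r)\ket B$ for $r=R-1$ and $r=R$. Both gaps between $O_a$ and $O'_b$ on the ring contain at least $R-1$ sites, so $B$ never overlaps both operators. Its positions fall into four classes.
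\begin{enumerate}
\item $B$ overlaps $O_a$. Let $\Theta_a$ be the transfer map of the support of $O_a$ together with $R-1$ sites on each side, summed over these positions and over the insertion of $B$ in the ket or in the bra. Since $E_{O'_b}=|\tau_b)(1|$, the contribution is $(1|\Theta_aE^{r-R+1}|\tau_b)$. As a matrix it is $XE^{r-R+1}$, with $X$ independent of $r$.
\item $B$ overlaps $O'_b$. In the same way, the contribution is $E^{r-R+1}X'$, with $X'$ independent of $r$.
\item $B$ lies in the inner gap. This contributes $\Gamma(B)$ for $r=R$ and is impossible for $r=R-1$.
\item $B$ lies in the outer gap. Each of the $N-r-2\ell-R+1$ positions contributes $E^r\Tr(P\,\Gamma(B))$.
\end{enumerate}
The combination $\mathsf G_x(R)-E\,\mathsf G_x(R-1)$ therefore gives $[X,E]+\Gamma(B)-E^R\Tr(P\,\Gamma(B))$. The commutator drops out of the trace with $C$, and Eq.~\eqref{response} follows. It has no finite-size corrections.

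Take first $B=-ih\circ A_R$ with Hermitian $h$. Then $\Gamma(B)=0$, so $\sum_x\av{[h_x,W_C]}=0$. All the terms of this sum are equal, by translation invariance. Take next $B=A_{R-1}\dot A$, and use $P\dot E=0$ and $\av{W_C}=0$. The two choices give
\begin{equation}\label{props}
\av{[H,W_C]}=0\ \text{ for every $H$ of range $R$},\qquad
\Tr(W_C\dot\rho)=\frac N{\|\Psi\|^2}\Tr(CE^{R-1}\dot E).
\end{equation}

\subsection{Proof of Eq.~\eqref{cost}}

For any $H$ of range $R$, Eq.~\eqref{props} and the Cauchy-Schwarz inequality give
\[
\Tr(W_C\dot\rho)=2\re\av{W_C\psi|(1-\rho)(\dot\psi+iH\psi)}\le\sqrt2\,\delta(W_C)f(H,t).
\]
By Eq.~\eqref{fluct2}, $\delta(W_C)\le c\sqrt N\|C\|_2$. Maximizing over $C$ proves the lower bound.

For the upper bound, let $Y$ be a minimizer in Eq.~\eqref{Delta}. Since $R-1\ge\ell$, there is an $(R-1)$-site block $S$ with $\Gamma(S)=Y$. Put
\[
B=A_{R-1}\dot A-AS+SA .
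\]
Then $\ket B=\dot\Psi$ and $\|\Gamma(B)\|_2=\Delta_R$. Decompose $B$ by Eq.~\eqref{split} and take $H=\sum_xh_x$. We get $\dot\Psi+iH\Psi=\sum_xk_x\Psi$, so $f(H,t)=\sqrt2\,\delta(\sum_xk_x)$.

For $R<2\ell$, Eq.~\eqref{fluct} finishes the proof. For $R\ge2\ell$, note that $k\mathbb A$ equals $\mathbb A$ times a $D^2\times D^2$ matrix of norm at most $c\Delta_R$. This means that $k\circ A_R=\sum_jX_jA_RX'_j$, with $D\times D$ matrices obeying $\sum_j\|X_j\|\|X'_j\|\le c\Delta_R$. By injectivity, $X_jA_\ell=o_j\circ A_\ell$ and $A_\ell X'_j=o'_j\circ A_\ell$, with $\|o_j\|\le c\|X_j\|$ and $\|o'_j\|\le c\|X_j'\|$. So $k_x$ acts on $\Psi$ as a sum of products of operators on its first and last $\ell$ sites. Equation~\eqref{fluct2} gives $f(H,t)\le c'\sqrt N\Delta_R$.

\section{Exact solution in the thermodynamic limit}
\label{app-exact}

We fix $R>\ell$ and use an orthogonal decomposition of multi-site variations known from tangent-space methods~\cite{Haegeman,Gleis}.

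The maps $B\mapsto AB$ and $B\mapsto BA$ are isometries for $\av{\cdot,\cdot}$. Their adjoints are $B\mapsto\sum_sA^{s\dagger}B^{s\,\cdot}$ and $B\mapsto\sum_sB^{\cdot\,s}\Lambda A^{s\dagger}\Lambda^{-1}$, where $s$ is the first or the last label. Let $\mathcal N_1$ be the space of one-site blocks annihilated by the first adjoint. For $n\ge2$, let $\mathcal N_n$ be the space of $n$-site blocks annihilated by both. Put $\mathcal N=\bigoplus_{n=1}^R\mathcal N_n$, and $\ket w=\sum_n\ket{w_n}$ for $w\in\mathcal N$. We write $\equiv$ for equality up to a multiple of $\Psi$.

\emph{Every block $B$ on at most $R$ sites obeys $\ket B\equiv\ket w$ for some $w\in\mathcal N$ independent of $N$.} An $n$-site block with $n\ge2$ can be written as $w_n+AB'+B''A$. Its vector is $\ket{w_n}+\ket{B'+B''}$, so we can descend to $n=1$. A one-site block is $w_1+AX$ for some matrix $X$. Since $1$ is a simple eigenvalue of $E^*$, we can write $X=X'-E^*(X')$ plus a multiple of the identity. Then $\ket{AX}\equiv\ket{X'A-AE^*(X')}$, and the last block lies in $\mathcal N_1$.

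\emph{Uniformly on $\mathcal N$, $\|(1-\rho)\ket w\|^2=N\av{w,w}(1+o(1))$.} In the overlap of two insertions $w_n$ and $w_m$, replace the longest empty stretch by $P$. The error is exponentially small in $N$. If the left ends of the insertions differ, the result vanishes by the first annihilation condition. If the left ends agree and $n\ne m$, it vanishes by the second. Otherwise it equals $\av{w_n,w_n}$. The overlap with $\Psi$ is exponentially small for the same reason.

\emph{The directions generated by Hamiltonians form the real subspace}
\[
\mathcal S=\{w\in\mathcal N:\ \Tr(C\,\Gamma(B_w))=0\ \text{whenever }[C,E]=0\},\qquad B_w=\sum_nA_{R-n}w_n .
\]
The cost is convex and $\psi$ is translation invariant, so it is enough to consider translation-invariant $H$. For these, $-iH\Psi\equiv\ket w$ for some $w\in\mathcal N$. The first annihilation condition gives $P\,\Gamma(B_w)=0$, so Eqs.~\eqref{response} and~\eqref{props} imply $w\in\mathcal S$. Conversely, if $w\in\mathcal S$, then $\Gamma(B_w)=[E,Y]$ for some $Y$. With $\Gamma(S)=Y$ as above, the block $B_w-AS+SA$ has $\Gamma=0$. Equation~\eqref{split} then gives a Hermitian $h$ with $-i\sum_xh_x\Psi=\ket w$.

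Let $\dot\Psi\equiv\ket{w^0}$. The three statements show that $f_R^2/(2N)$ converges to the squared distance of $w^0$ from $\mathcal S$. To compute this distance, note that for an $n$-site block
\[
\Tr\big(CE^{R-n}\Gamma(B)\big)=2\re\sum_{a,b}(CE^{R-n})_{ba}\av{\tau_aA_n\tau_b\Lambda^{-1},B}.
\]
By the formulas for the two adjoints, the projection of $\tau_aA_n\tau_b\Lambda^{-1}$ on $\mathcal N_n$ is $u_a\tau_b\Lambda^{-1}$ for $n=1$. For $n\ge2$ the two projections act on different indices, and the result is $u_aA_{n-2}v_b$. Hence $\Tr(C\,\Gamma(B_w))=2\re\av{g(C),w}$, with $g=(g_1,\dots,g_R)$ from Eq.~\eqref{gn}. The vectors $g(C)$ therefore form the real orthogonal complement of $\mathcal S$. Equations~\eqref{response} and~\eqref{props} also give $2\re\av{g(C),w^0}=\Tr(CE^{R-1}\dot E)$. The squared distance is the maximum of $(\re\av{g,w^0})^2/\av{g,g}$, which proves Eq.~\eqref{exact}.

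To obtain a Hamiltonian that attains the limit, take a maximizing $C$ and subtract from $w^0$ its real projection on $g(C)$. The result lies in $\mathcal S$, and the construction above turns it into a Hermitian term $h$.

\section{Details of the examples}
\label{app-examples}

\subsection{Coherent Gibbs state}

Take $A^s=\ket{a_s}\bra s$, with $s=\pm1$ and $\av{s'|a_s}=\sqrt{(1+zss')/2}$. Put $\kappa=\sqrt{1-z^2}$. Then $\Lambda=(1+\kappa\sigma^x)/2$ and $\Tr\Lambda^{-1}=4/z^2$. Both $E$ and $E^*$ map $\sigma^z$ to $z\sigma^z$ and $\sigma^y$ to zero. With $\tau_\mu=\sigma^\mu/\sqrt2$, direct substitution gives
\[
u_z^s=\tfrac1{\sqrt2}(\sigma^z-sz)\ket{a_s}\bra s,\qquad
v_z^s=-\tfrac{\kappa s}{\sqrt2}\ket{a_s}\bra{-s}\Lambda^{-1},\qquad
u_y=-\tfrac i\kappa u_z,\qquad v_y=\tfrac i\kappa v_z .
\]
In particular, $\sum_su_z^{s\dagger}u_z^s=\kappa^2/2$ and $\av{v_z,v_z}=2\kappa^2/z^2$.

The commutant of $E$ is spanned by $P$, by $C_0=|\tau_z)(\tau_z|$, and by the matrices $C'$ with $C'E=EC'=0$. The projector $P$ does not contribute to Eq.~\eqref{exact}. Only $C_0$ contributes to the numerator, with $\Tr(C_0E^{R-1}\dot E)=z^{R-1}\dot z$. The matrices $C'$ affect only $g_R$. Since $u_yA_{R-2}v_y=\kappa^{-2}u_zA_{R-2}v_z$, the choice $C=C_0-\kappa^2|\tau_y)(\tau_y|$ makes $g_R$ vanish and is optimal. The remaining terms sum to
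\[
\sum_{n=1}^{R-1}\av{g_n,g_n}=\kappa^2z^{2R-4}+\kappa^4\sum_{n=2}^{R-1}z^{2(R-n-1)}=\kappa^2 .
\]
Together with $\|\dot\rho\|_2^2/N\to\dot\beta^2\kappa^2/2=\dot z^2/(2\kappa^2)$, this gives Eq.~\eqref{RK}.

\subsection{Ising chain}

We use the Jordan-Wigner dictionary~\cite{Pfeuty,Rattacaso}. In the even sector, consider the translation-invariant Hermitian operators that are quadratic in fermions at distance $m$. Up to constants, they are spanned by $Y_m$, $\sum_k\sin(mk)\tilde\sigma_k^x$, $\sum_k\cos(mk)\tilde\sigma^z_k$, and a current that annihilates $\psi$. Each of these is a sum over the ring of bounded spin operators on at most $m+1$ consecutive sites.

Let $Y=\sum_ky_k\tilde\sigma^y_k$ with real $y_k$. We claim that
\begin{equation}\label{wick}
\sum_ky_k\sin(mk)=0\ \text{ for all }m<R\quad\Longrightarrow\quad\re\av{Yh}=0
\end{equation}
for every Hermitian spin operator $h$ on $R$ consecutive sites. By translation invariance we may take these sites to be $1,\dots,R$. The parity-odd part of $h$ does not contribute. The even part is a polynomial in the fermions of the same sites. Expand it in monomials that are Wick ordered with respect to the Gaussian state $\psi$. The constant term does not contribute, because $\av Y=0$. The monomials of degree four or more do not contribute, by Wick's theorem. What remains is a Hermitian quadratic operator on the same sites, which we may average over translations. Now $\av{\tilde\sigma^y_k}=0$ and $\re\av{\tilde\sigma_k^y\tilde\sigma_k^\mu}=\delta_{\mu y}$. So only the operators $Y_m$ with $m<R$ can contribute, and $\re\av{YY_m}=\sum_ky_k\sin(mk)$. This proves Eq.~\eqref{wick}.

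Choose for $y_k$ the part of $\dot\theta_k/2$ that is orthogonal to $\sin(mk)$ for $m<R$. Then $H_{\rm p}-Y$ has range $R$. By Eq.~\eqref{wick}, its residual is orthogonal to all the allowed directions. It is therefore optimal, and $f_R^2=2\sum_ky_k^2$. For integer $j$, $\sum_k\cos(jk)$ equals $\pm N/2$ if $N$ divides $j$ and vanishes otherwise. Hence $f_R^2/N\to\frac18\dot\lambda^2\sum_{m\ge R}\lambda^{-2m-2}$. The same sum starting at $m=1$ gives $\|\dot\rho\|_2^2/N$, and Eq.~\eqref{Ising} follows.

We will also need three properties of the witness~\eqref{WI}, for $N\ge4R$. First, the Pauli algebra gives $W_{\rm I}\psi=iY_R\psi$. So $\av{W_{\rm I}}=0$ and, by Eq.~\eqref{wick}, $\av{[H,W_{\rm I}]}=0$ for every $H$ of range $R$. Second, $e^{i\theta_k}$ is analytic in a strip around the real $k$ axis, uniformly in $t$. The terms of $W_{\rm I}$ and $\dot W_{\rm I}$ at distance $m$ therefore decay exponentially in $|m-R|$, and their local norms are at most $\poly(R)$. Third,
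\begin{equation}\label{signalI}
\Tr(W_{\rm I}\dot\rho)=-\frac d{dt}\sum_k\sin(Rk)\,\theta_k,\qquad
-\sum_k\sin(Rk)\,\theta_k=\frac N{4R}\big[\lambda^{-R}+O(\lambda^{-3R})\big].
\end{equation}
The correction comes from the terms $m\ge N-R$ of Eq.~\eqref{theta}.

\section{Lower bound on the tracking error}
\label{app-lower}

\subsection{Choice of the witness}

Fix times with $\xi(t_0)<\xi(t_1)=\xi$. We first show that, for $R\ge R_0$, there is a Hermitian $W(t)$ such that
\begin{gather}
\av W=0,\qquad\av{[H,W]}=0\ \text{ for every $H$ of range $R$},\qquad\|W\|_{(p)}+\|\dot W\|_{(p)}\le\poly(R),\label{W1}\\
\Big|\int_{t_0}^{t_1}\Tr(W\dot\rho)\,dt\Big|\ge\frac{cN}Re^{-R/\xi}.\label{W2}
\end{gather}
For the Ising chain, $W_{\rm I}$ has these properties by Appendix~\ref{app-examples} and Eq.~\eqref{signalI}.

For an MPS, write
\[
b_n=\Tr E(t_1)^n-\Tr E(t_0)^n=\sum_jm_j\zeta_j^n,
\]
where the $\zeta_j$ are the distinct eigenvalues of the two matrices. There are at most $2D^2$ of them. One of them, $\zeta_1$, has modulus $e^{-1/\xi}$ and is not an eigenvalue of $E(t_0)$, so $m_1\ne0$. The polynomial $Q(\zeta)=\prod_{j>1}(\zeta-\zeta_j)=\sum_lQ_l\zeta^l$ satisfies $\sum_lQ_lb_{R+l}=m_1Q(\zeta_1)\zeta_1^R$. Hence $|b_n|\ge ce^{-R/\xi}$ for some $n$ with $R\le n<R+2D^2$.

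Let $W$ be $\|\Psi\|^2$ times the witness~\eqref{witness}, with $C=1$ and with $n$ in place of $R$. The derivation of Eq.~\eqref{props} only needs $N\ge2n+2\ell$, which holds for large $R_0$. It gives $\Tr(W\dot\rho)=(N/n)\,d\Tr E^n/dt$, and so Eq.~\eqref{W2}. The operators $O_a$ and $O'_b$ can be chosen smooth in $t$. The factor $\|\Psi\|^2$ and its derivative $N\Tr(F^{N-1}\dot E)$ are bounded. Thus Eq.~\eqref{W1} holds as well.

\subsection{From the witness to the error}

We use an inequality of Fleming~\cite{Fleming}. If $\dist(\psi,\chi)\le\eta<1$ and $X$ is Hermitian, then
\begin{equation}\label{fleming}
|\av X_\chi-\av X_\psi|\le\frac\eta{\sqrt{1-\eta^2}}\big[\delta_\chi(X)+\delta_\psi(X)\big].
\end{equation}
Indeed, $\bra\chi X\ket\psi$ differs from $\av X_\psi\av{\chi|\psi}$ by at most $\eta\,\delta_\psi(X)$, and from $\av X_\chi\av{\chi|\psi}$ by at most $\eta\,\delta_\chi(X)$.

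Suppose that $H$ has range $R$, strength $J\ge1$ and tracking error $\varepsilon\le1/4$. Divide the time between $t_0$ and $t_1$ into at most $1+JT$ windows $[s,s']$ of length at most $1/J$. In each window, restart the evolution from the target: $\chi(t)=U(t,s)\psi(s)$, where $U$ is the propagator of $H$. Both $\chi(t)$ and $\psi(t)$ are within $\varepsilon$ of $\phi(t)$, so $\dist(\chi(t),\psi(t))\le2\varepsilon$.

Put $X=\dot W+i[H,W]$. On the evolved state, $\av X_\chi=d\av W_\chi/dt$, and $\av W_\chi=0$ at $t=s$. On the target, Eq.~\eqref{W1} gives $\av X_\psi=-\Tr(W\dot\rho)$. Therefore
\begin{equation}\label{window}
\int_s^{s'}\Tr(W\dot\rho)\,dt=\int_s^{s'}\big(\av X_\chi-\av X_\psi\big)dt-\big(\av W_\chi-\av W_\psi\big)\big|_{t=s'} .
\end{equation}
By Eq.~\eqref{n2}, $\|X\|_{(2)}\le J\poly(R)$. Moreover, $\delta_{\chi(t)}(X)=\delta_{\psi(s)}(U^\dagger XU)$. Equations~\eqref{n1} and~\eqref{n3} then give $\delta(X)\le\poly(R)J\sqrt N$ and $\delta(W)\le\poly(R)\sqrt N$ in both states. By Eq.~\eqref{fleming}, the right-hand side of Eq.~\eqref{window} is at most $\poly(R)\,\varepsilon\sqrt N$ in absolute value. Summing over the windows and using Eq.~\eqref{W2}, we find
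\[
\frac{cN}Re^{-R/\xi}\le\poly(R)\,(1+JT)\,\varepsilon\sqrt N .
\]
This is the lower bound in Eq.~\eqref{main}.

\section{Upper bound on the tracking error}
\label{app-upper}

\subsection{The two terms of the Hamiltonian}

We need a Hamiltonian $H_1$ of range $R$ and strength at most $c$, and an operator $K$, such that
\begin{equation}\label{K}
\dot\psi=(K-\av K-iH_1)\psi,\qquad\|K\|_{(p)}+\|\dot K\|_{(p)}\le\poly(R)\,e^{-R/\xi}.
\end{equation}
For an MPS, apply Eq.~\eqref{split} to $B=A_{R-1}\dot A$, and put $H_1=\sum_xh_x$ and $K=\sum_xk_x$. The norm $\|\mathbb B\|_2$ does not depend on $R$, so $\|h\|\le c$. Also $\Gamma(B)=F^{R-1}\dot E$. By Eq.~\eqref{Fn} and the product rule, this matrix and its derivative are bounded by $\poly(R)e^{-R/\xi}$, while the derivative of $\mathbb A^+$ is $O(R)$. This proves Eq.~\eqref{K}. For the Ising chain, let $H_1$ consist of the terms $m<R$ of Eq.~\eqref{Hp}, and put $K=-i(H_{\rm p}-H_1)$.

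We also need a smooth $H_0(t)\ge0$ of fixed range and unit strength, whose kernel is spanned by $\psi(t)$ and whose gap is at least some $\gamma>0$ for all $t$ and all large $N$. For the Ising chain we shift and rescale $H_{\rm I}$. For an MPS we take $H_0=\sum_x(1-\Pi_x)$, with $\Pi=\mathbb A\mathbb A^+$ on $2\ell$ sites. This standard parent Hamiltonian has a unique ground state and a gap independent of $N$~\cite{FNW,PGVWC}. The gap is uniform along a compact path of injective tensors~\cite{Schuch}.

For large $R_0$ and $J_0$, the Hamiltonian $H=H_1+\nu H_0$ with $\nu=J/2$ has range $R$ and strength $J$.

\subsection{The dressed state}

We use the first step of the local dressing of Bachmann, De Roeck and Fraas~\cite{BDF}, applied only to the small remainder $K$.

Choose smooth functions equal to $1/|\omega|$ and to $i/\omega$ for $|\omega|\ge\gamma$, the first real and even and the second imaginary and odd. Write them as $\int\varphi_j(s)e^{i\omega s}ds$, with $j=1,2$. The functions $\varphi_j$ are real. Their transforms are square integrable together with all derivatives, so $\int(1+|s|)^p|\varphi_j(s)|ds$ is finite for every $p$. Write $K=K_1+iK_2$ with Hermitian $K_j$, and $\mathcal U_s(X)=e^{isH_0}Xe^{-isH_0}$. The operator
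\[
G=-\sum_{j=1,2}\int\varphi_j(s)\,\mathcal U_s(K_j)\,ds
\]
is Hermitian, and the gap gives
\begin{equation}\label{cancel}
H_0G\psi=-(K-\av K)\psi .
\end{equation}
The derivative of $G$ follows from
\[
\partial_t\,\mathcal U_s(K_j)=\mathcal U_s(\dot K_j)+i\int_0^s\mathcal U_{s'}\big([\dot H_0,\mathcal U_{s-s'}(K_j)]\big)ds' .
\]
Equations~\eqref{n2}, \eqref{n3} and~\eqref{K} therefore yield
\begin{equation}\label{G}
\|G\|_{(p)}+\|\dot G\|_{(p)}\le\poly(R)\,e^{-R/\xi}.
\end{equation}

Let $\tilde\psi=e^{-iG/\nu}\psi$ and $\mathcal D=(i/\nu)[G,\cdot\,]$. Since $H_0\psi=0$, we have $i\nu(\mathcal DH_0)\psi=H_0G\psi$. By Eq.~\eqref{cancel}, this cancels the remainder in Eq.~\eqref{K}. What is left is
\[
e^{iG/\nu}(\partial_t+iH)\tilde\psi=iM\psi,\qquad
M=-\frac1\nu\int_0^1e^{s\mathcal D}\dot G\,ds+(e^{\mathcal D}-1)H_1+\nu(e^{\mathcal D}-1-\mathcal D)H_0 .
\]
The leading part of $M$ is $M_1=-\dot G/\nu+\mathcal DH_1+\frac\nu2\mathcal D^2H_0$. As $e^{s\mathcal D}$ preserves the operator norm, Taylor's formula gives
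\[
\|M-M_1\|\le\frac{\|\mathcal D\dot G\|}{2\nu}+\frac{\|\mathcal D^2H_1\|}2+\frac{\nu\|\mathcal D^3H_0\|}6 .
\]
Put $\eta=\poly(R)\sqrt Ne^{-R/\xi}/J$, with a sufficiently large polynomial. Equations~\eqref{n1}, \eqref{n2} and~\eqref{G} give
\[
\delta(G)/\nu\le\eta,\qquad\delta(M_1)\le\eta,\qquad\|M-M_1\|\le\poly(R)\,Ne^{-2R/\xi}/J^2\le\eta^2 .
\]

The curve $e^{-isG/\nu}\psi$, $0\le s\le1$, has Fubini-Study length $\delta(G)/\nu$. So $\dist(\tilde\psi,\psi)\le\eta$ at all times. The cost of $H$ for the target $\tilde\psi$ is $\sqrt2\,\delta(M)\le\sqrt2(\eta+\eta^2)$. Applying Eq.~\eqref{source} to $\tilde\psi$, and the triangle inequality at times $0$ and $t$, we obtain
\[
\dist(\psi(t),\phi(t))\le2\eta+T(\eta+\eta^2).
\]
For $\eta\le1$ this is the upper bound in Eq.~\eqref{main}. For $\eta>1$ that bound is trivial.

\end{document}
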